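# An exact Family–Vicsek relation for Kardar–Parisi–Zhang growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodrigues, Mozo Luis, de Assis and Oliveira proposed that the reduced roughness $(w/w_s)^{1/\beta}$ of a growing interface follows one curve in all substrate dimensions, and fitted that curve by $1-e^{-\tau}$. For the Kardar–Parisi–Zhang (KPZ) equation on a ring, we prove an exact relation valid at every size, time and coupling: $(w/w_s)^2$ is the probability that at least two of three directed polymers meet. From it we prove Family–Vicsek scaling as two-sided bounds with explicit constants. The fitted curve is a rigorous lower bound, but it is not the limiting curve. We also show that the scaling function depends on the dimension. This holds unconditionally for the linear Villain–Lai–Das Sarma equation, and for KPZ under a scaling hypothesis in $d\ge2$.

## 1. Introduction

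An interface grown on a flat periodic substrate roughens until its correlations span the system. For lateral size $L$ and substrate dimension $d$, the global roughness is given by
$$w^2(L,t)=E\,\frac1{L^d}\int\big[h(x,t)-\bar h(t)\big]^2dx, \tag{1}$$
where $\bar h$ is the spatial mean of the height. Family and Vicsek (FV) [1] observed that $w\simeq L^\alpha f(t/L^z)$. The roughness first grows as $t^\beta$, with $\beta=\alpha/z$, and then saturates at $w_s\sim L^\alpha$.

Rodrigues *et al.* [2] introduced the variable $\Omega=(w/w_s)^{1/\beta}$. From a homogeneity argument and simulations, they concluded that $\Omega=\psi(\tau)$, where $\tau=t/t_\times$, $t_\times\sim L^z$, and $\psi$ is independent of $d$ within each universality class. They offered the approximation
$$\psi(\tau)\approx1-e^{-\tau}, \tag{2}$$
with $t_\times$ fitted to the data.

Their main example is the class of the KPZ equation [3],
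$$\partial_th=\mu\nabla^2h+\frac\lambda2(\nabla h)^2+\xi, \tag{3}$$
where $\xi$ is white noise of intensity $2D$. In $d=1$, a change of units sets $\mu=D=1/2$ and $\lambda=1$. We use these units, in which $w_s^2=L/12$.

On a ring, the limiting height distributions are known for the totally asymmetric single-step model [4–6]. Aggarwal, Corwin and Schmid [7] extended them to partial asymmetry and listed Eq. (3) as a further direction. For Eq. (3) itself, Dunlap, Gu and Komorowski [8] found the order of the stationary height variance for $t\gtrsim L^{3/2}$.

The closest work to ours concerns the infinite line. Gu and Quastel [9] developed a Gaussian integration by parts for the KPZ slope. Gu, Quastel and Xian [10] combined it with an exchange of path tails. They showed that, at the KPZ fixed point, minus the derivative of the flat height covariance is the probability that two geodesics coalesce.

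We adapt their method to the ring at finite coupling. On the ring the two-path terms combine into a three-path term, which measures exactly how far the interface is from saturation. This gives our main results: the exact relations (5) and (6), the bounds (13), and the comparison of dimensions in (21) and (22). To our knowledge, these are new.

## 2. Exact form of the Family–Vicsek relation

Let $d=1$ and $h=\ln Z$, where $Z$ is the Itô solution of $\partial_tZ=\frac12\partial_x^2Z+\xi Z$ with $Z(\cdot,0)=1$. We treat functions on the ring as $L$-periodic functions on the line.

Smooth the noise in space with a smooth, even probability density supported in $[-\epsilon,\epsilon]$, and let $R_\epsilon$ be the resulting spatial covariance. Then
$$Z_\epsilon(x,t)=\mathbf E_x\,\mathcal E(X),\qquad \mathcal E(X)=\exp\Big[\int_0^t\xi_\epsilon(X_u,t-u)\,du-\tfrac t2R_\epsilon(0)\Big], \tag{4}$$
where $\mathbf E_x$ averages over a Brownian motion started at $x$. The weight $\mathcal E/Z_\epsilon$ defines the directed polymer, which runs from time $t$ back to the substrate. We write $\langle\cdot\rangle_x$ for its average at fixed noise.

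We use three known facts.

1. As $\epsilon\to0$, $Z_\epsilon(x,t)\to Z(x,t)$ in every $L^p$, with uniformly bounded negative moments. Both $\sup_xZ^{\pm1}$ and the Hölder-$\frac13$ norm of $h(\cdot,t)$ have all moments, locally uniformly in $t$ [11–13].
2. The polymer law converges in probability. At fixed noise, the limit is a continuous strong Markov process. Its transition densities between two physical times do not depend on $t$ [14–16].
3. The Brownian bridge $B$ on $[0,L]$ is stationary up to height shifts, and the propagator of $Z$ is symmetric in law in its two endpoints (see [8]). The stationary mean velocity is $v_L=v_\infty-1/(2L)$, with $v_\infty=-1/24$ [17, 18].

Fix the noise and start polymers from several points. Let them move independently until two meet on the ring, and let those two continue together. We call these paths *lineages* and their endpoints *ancestors*. By the strong Markov property, a subfamily has the same law as if it had been started alone.

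Let $N_t$ be the number of ancestors of an infinite sequence of independent uniform points, and put $m(t)=E(N_t-2)_+$. Let $P_3(L,t)$ be the probability that three independent polymers with independent uniform starting points never meet. From now on, $E$ and $P$ also average over the lineages.

**For every $L>0$ and $t>0$,**
$$\boxed{\;\frac{w^2(L,t)}{w_s^2}=1-P_3(L,t)\;} \tag{5}$$
**and**
$$v_Lt-Eh(0,t)=\frac1{4L}\int_0^tm(t')\,dt'. \tag{6}$$

Relation (5) contains no exponent, coupling constant or fitted time, and it involves no limit. We prove (5) and (6) in four steps. In this section, constants $C$ may depend on $L$ and on an upper bound for $t$.

*Step 1: integration by parts.* Lift the lineages to the line so that the path from $x+L$ is the translate of the path from $x$. Write $x\sim y$ if the lifted paths have the same endpoint. For $x<y<x+L$, put
$$K(x,y)=\tfrac12\big(\mathbf 1\{x\sim y\}-\mathbf 1\{y\sim x+L\}\big).$$
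Extended periodically in both variables, $K$ is antisymmetric. Let $G$ be a smooth function of $h(y_1),\dots,h(y_n)$ with bounded gradient, all heights being taken at time $t$. We claim that
$$E\big[(h(b)-h(a))\,G\big]=\sum_j\int_a^bE\big[K(x,y_j)\,\partial_jG\big]\,dx. \tag{7}$$
This is the ring analogue of the formula in [10].

By (4), $\partial_xh_\epsilon=\langle\int_0^t\partial_x\xi_\epsilon(X_u,t-u)\,du\rangle_x$. Integrate by parts in the Gaussian noise. The terms from differentiating the polymer weight vanish, because $R_\epsilon'$ is odd and two polymers from $x$ are exchangeable. What remains is
$$E[G\,\partial_xh_\epsilon(x)]=\sum_j\mathbf E_{x,y_j}\Big[Q_\epsilon\int_0^tR_\epsilon'(X_u-Y_u)\,du\Big],\qquad Q_\epsilon=E\,\frac{\partial_jG\;\mathcal E(X)\mathcal E(Y)}{Z_\epsilon(x)Z_\epsilon(y_j)}, \tag{8}$$
with $G$ evaluated at $h_\epsilon$.

Take $r=y_j-x\in(0,L)$ and $V=Y-X$, and let $\sigma$ be the first time at which $V\in\{0,L\}$. Exchange the increments of $X$ and $Y$ after $\sigma$. This preserves Wiener measure and $Q_\epsilon$, and reverses the sign of the integral after $\sigma$. We may therefore stop the integral at $\sigma$. With $\Theta_\epsilon(v)=\int_0^vR_\epsilon$, Itô's formula gives
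$$\int_0^{t\wedge\sigma}R_\epsilon'(-V_u)\,du=\Theta_\epsilon(r)-\Theta_\epsilon(V_{t\wedge\sigma})+\int_0^{t\wedge\sigma}R_\epsilon(V_u)\,dV_u. \tag{9}$$

We have $\Theta_\epsilon(0)=0$, $\Theta_\epsilon(L)=1$, and $\Theta_\epsilon\to\frac12$ in between. So the first two terms converge boundedly to $K(x,y_j)$.

The Green function of $V$ on $(0,L)$ is at most $\min(v,L-v)$. The stochastic integral thus has variance at most $2\int_0^L\min(v,L-v)R_\epsilon(v)^2dv\le C$. Its integrand is bounded in $L^2$ and tends to zero almost everywhere, so it tends to zero weakly. By the Itô isometry, the integral tends to zero weakly in $L^2$ of Wiener measure.

It now suffices to show that $Q_\epsilon$ converges strongly in this space. Put $J_\epsilon(X,Y)=\int_0^tR_\epsilon(X_u-Y_u)\,du\ge0$. These variables converge to the collision local time $J$, and their exponential moments are bounded uniformly in $\epsilon$. By the Cameron–Martin formula, $Q_\epsilon$ equals $e^{J_\epsilon(X,Y)}E[\partial_jG/(Z_\epsilon(x)Z_\epsilon(y_j))]$ after every partition function, including those in $G$, is replaced by
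$$\hat Z_\epsilon(v)=\mathbf E_v\big[\mathcal E(W)\,e^{J_\epsilon(W,X)+J_\epsilon(W,Y)}\big]\ge Z_\epsilon(v).$$

The average of $\hat Z_\epsilon(v)\hat Z_{\epsilon'}(v)$ over the noise, $X$ and $Y$ is an exponential moment of five approximate local times. It converges as $\epsilon,\epsilon'\to0$, so $\hat Z_\epsilon(v)$ is Cauchy in $L^2$. The negative moments in fact 1 then show that $Q_\epsilon$ converges in probability and that $|Q_\epsilon|\le Ce^{J_\epsilon}$. Hence $Q_\epsilon$ converges in $L^2$.

By fact 2, its limit is the density of the averaged law of two polymers, weighted by $\partial_jG$. All bounds are uniform in $x$, so integrating (8) proves (7).

*Step 2: cells.* Replace $\partial_jG$ by $1$ in the last argument. This shows that the averaged law of two polymers has density at most $Ce^J$. No local time accumulates before $\sigma$, so the strong Markov property of Brownian motion gives
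$$P(0\not\sim r)\le C\,\mathbf P(\sigma>t\ \text{or}\ V_\sigma=L)\le Cr\,(1+t^{-1/2}).$$
Lineages preserve order. Summing over the gaps between starting points therefore gives $EN_t\le C(1+t^{-1/2})$.

The ring thus splits into $N_t$ arcs, or *cells*, of lengths $\ell_i$, each with one ancestor. By translation invariance, a fixed point almost surely lies inside a cell, and it then has that cell's ancestor.

Moreover, $m$ is nonincreasing. Indeed, finitely many lineages started at $t'>t$ have positions at time $t$ whose laws have densities. By the Markov property, their ancestors can be taken among the $N_t$ ancestors for time $t$.

*Step 3: three lineages.* Let $q(a,b,x)$ indicate that $a,b,x$ lie in three different cells. For $a<x<b<a+L$, let $e_1,e_2,e_3$ indicate $a\sim x$, $x\sim b$ and $b\sim a+L$. Order preservation gives $2K(a,x)=e_1-e_2e_3$ and its cyclic versions. Also, $e_1e_2e_3=0$ and $q=\prod_i(1-e_i)$. Hence
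$$K(a,x)+K(x,b)+K(b,a)=\tfrac12(1-q). \tag{10}$$
For $x$ on the other arc, the right side changes sign.

Put $r=b-a$, multiply by $\mathbf 1_{[a,b]}(x)-r/L$, and integrate over the ring. The term $K(b,a)$ drops out, leaving
$$\int\Big(\mathbf 1_{[a,b]}(x)-\frac rL\Big)\big[K(x,b)-K(x,a)\big]dx=r\Big(1-\frac rL\Big)-\Delta(a,b), \tag{11}$$
where
$$\Delta(a,b)=\frac1{2L}\int_0^L|ab|_x\,q(a,b,x)\,dx.$$
Here $|ab|_x$ is the length of the arc between $a$ and $b$ that avoids $x$. We have $0\le\Delta\le r(1-r/L)$. Also, $\Delta=0$ if $N_t\le2$ or if $a$ and $b$ share a cell.

The term $r(1-r/L)$ is the variance of $B(b)-B(a)$. We therefore compare $h$ with an independent bridge by Gaussian interpolation, as in [19]. Put $g_\gamma=\sqrt\gamma\,h+\sqrt{1-\gamma}\,B$. Let $F$ be a smooth function of the heights at $y_1,\dots,y_n$, unchanged by a common height shift.

The left side of (7) vanishes for $[a,b]=[0,L]$. Thus $E[(h(y_i)-h(0))G]=\sum_jE[\Gamma_{ij}\partial_jG]$, with
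$$\Gamma_{ij}=\int_0^L\big(\mathbf 1_{[0,y_i]}(x)-y_i/L\big)K(x,y_j)\,dx.$$
It follows that
$$\frac d{d\gamma}EF(g_\gamma)=\frac12\sum_{i,j}E\Big[\partial_i\partial_jF(g_\gamma)\,\big(\Gamma_{ij}-EB(y_i)B(y_j)\big)\Big].$$
The Hessian is symmetric and has zero row sums. Any matrix $A_{ij}$ contracted with it may therefore be replaced by $-\frac12(A_{ii}+A_{jj}-A_{ij}-A_{ji})$. Equation (11) now gives
$$EF(B)-EF(h)=-\frac14\int_0^1d\gamma\;E\iint\Delta(x,y)\,F''(g_\gamma;dx,dy). \tag{12}$$
We shall also use (12) for smooth functions of integrals of $g$, $e^g$ and $e^{2g}$. This extension follows by truncation and Riemann sums, using the moments in fact 1.

For $F=(g(b)-g(a))^2$, the right side of (12) is $E\Delta(a,b)$. Since $w^2=(2L^2)^{-1}\iint E(h(b)-h(a))^2\,da\,db$, we get
$$w_s^2-w^2=\frac1{4L^3}\iiint|ab|_x\,Eq(a,b,x)\,da\,db\,dx.$$
The three arcs add up to $L$, so by symmetry we may replace $|ab|_x$ by $L/3$. The result is $(L/12)P_3$, which proves (5).

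*Step 4: the velocity.* Suppose $N_t\ge2$ and $r<\min_i\ell_i$. If $[x,x+r]$ straddles the boundary between cells $i$ and $i+1$, then $\Delta(x,x+r)=r(L-\ell_i-\ell_{i+1})/(2L)$. Summing over the boundaries gives
$$\int_0^L\Delta(x,x+r)\,dx=\tfrac12r^2(N_t-2)_+.$$
This also holds for $N_t=1$. For arbitrary $r$, the integral is at most $r^2N_t$. By translation invariance and dominated convergence, $E\Delta(0,r)/r^2\to m/(2L)$ as $r\to0$, and this ratio is bounded by $EN_t/L$.

Let $\phi$ be a fixed smooth probability density rescaled to $[-\delta,\delta]$. Apply Itô's formula to $\ln\int\phi Z$. Its second-derivative term has mean zero by translation invariance, so
$$\frac d{dt}E\ln\int\phi Z=E\Psi(h),\qquad\Psi(g)=\frac{(\int\phi'e^g)^2-\int\phi^2e^{2g}}{2(\int\phi e^g)^2}.$$
The same calculation for the stationary solution gives $E\Psi(B)=v_L$.

Write $\Psi=\frac12(\int\phi'g)^2+\Psi_1$ and apply (12). Since $\iint\phi'(x)\phi'(y)(x-y)^2\,dx\,dy=-2$, the quadratic part contributes $m/(4L)+o(1)$ as $\delta\to0$.

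For the remainder, let $\omega$ be the oscillation of $g_\gamma$ on $[-\delta,\delta]$. Differentiating twice shows that $\Psi_1''$ has total variation at most $C\delta^{-2}(\omega+\delta)e^{C\omega}$. On this window $\Delta\le2\delta$. Moreover, $\Delta$ vanishes unless the window contains a cell boundary, which has probability at most $2\delta EN_t/L$.

The event $\omega\le\delta^{1/4}$ therefore contributes at most $C\delta^{1/4}EN_t$. By fact 1, its complement contributes less than any power of $\delta$. Hence $v_L-E\Psi(h)\to m/(4L)$, with the integrable bound $C(1+t^{-1/2})$. Integration in time proves (6).

## 3. Growth and saturation in the KPZ equation

We now show that the empirical formula (2), with $\beta=1/3$, is a rigorous bound with a computable crossover time. **For every $L>0$ and $t>0$,**
$$\boxed{\;w_s\big(1-e^{-t/t_\times}\big)^{1/3}\le w(L,t)\le\min\big\{w_s,\ t^{1/4}+(2t)^{1/3}\big\},\qquad t_\times=(2-\sqrt2)\sqrt\pi\,L^{3/2},\;} \tag{13}$$
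**and**
$$w^{-2}\le w_s^{-2}+\sqrt{32/t}. \tag{14}$$

Thus $w$ lies within absolute constant factors of $\min\{L^{1/2},\,t^{1/4}+t^{1/3}\}$. This covers the initial linear regime, KPZ growth and saturation. In the units of Eq. (3), $t_\times=(2-\sqrt2)\sqrt{\pi\mu/D}\,L^{3/2}/|\lambda|$.

*Roughness and the number of ancestors.* Given $N$ cells, three uniform points lie in different cells with probability at most $(1-1/N)(1-2/N)$, the value for equal cells. This expression is at most $\frac29(N-2)_+$ for positive integers $N$, and it is concave on $[2,\infty)$. With $n=m+2$, relation (5) and Jensen's inequality give
$$\Omega=(1-P_3)^{3/2}\ge1-\frac m3,\qquad\frac{w^2}{w_s^2}\ge\frac3n-\frac2{n^2}\ge\frac3{n+1}. \tag{15}$$
By (6), $n=4L(v_\infty-\partial_tEh)$ for almost every $t$. So (15) also bounds the roughness in terms of the growth velocity, with no free parameter.

*Decay of the number of ancestors.* Following [8], consider
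$$\Phi(g)=E_{B'}\ln\int_0^Le^{g(x)-g(0)+B'(x)}dx,$$
where $B'$ is another independent bridge. Symmetry of the propagator moves $e^{B'}$ to the initial time, where it is stationary. Hence $E\Phi(h)=\Phi(0)+v_Lt-Eh(0,t)$. By (6), the function $M(t)=4L[E\Phi(B)-E\Phi(h)]$ satisfies $M'=-m$ almost everywhere.

On the other hand, (12) gives
$$M(t)=L\int_0^1d\gamma\;E\iint p(x)p(y)\,\Delta(x,y)\,dx\,dy\ \ge0.$$
Here $p$ is the probability density proportional to $\exp(\sqrt\gamma\,h+\sqrt{2-\gamma}\,\tilde B)$. The field $\tilde B$ is a bridge minus its spatial mean, and it is independent of $h$ and the cells.

We use $\Delta\le r(1-r/L)\mathbf 1\{N_t\ge3\}$, with $r=|x-y|$. For any fixed $h$, Gaussian integration by parts in $\tilde B$ gives
$$\frac{\sqrt{2-\gamma}}2\,E_{\tilde B}\iint p(x)p(y)\,r\Big(1-\frac rL\Big)dx\,dy=E_{\tilde B}\int p\tilde B\le E\max B=\sqrt{\frac{\pi L}8}.$$
Since $\int_0^1(2-\gamma)^{-1/2}d\gamma=2(\sqrt2-1)$, and also $r(1-r/L)\le L/4$, we obtain
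$$0\le M(t)\le\min\{t_\times,L^2/4\}\;P(N_t\ge3). \tag{16}$$

Now $P(N_t\ge3)\le\min(1,m)$ and $m=-M'$. Therefore $M(t)\le t_\times e^{-\tau}$, where $\tau=t/t_\times$. Since $m$ is nonincreasing, $t_\times m(t)\le M(t-t_\times)$, so
$$m(t)\le e^{1-\tau}\qquad(\tau\ge1). \tag{17}$$

For earlier times, compare with a ring of size $L/k$, where $k$ is a positive integer. Its noise covariance $R_\epsilon$, viewed on the line, is pointwise larger. Kahane's convexity inequality [20] gives $Eh_L\ge Eh_{L/k}$. Applying (6) to both rings, we find
$$t\,n(t)\le\int_0^tn=4L(v_\infty t-Eh_L)\le k\int_0^tn_{L/k}\le k\big[2t+M_{L/k}(0)\big].$$
By (16),
$$n(t)\le2k+\min\Big\{\frac1{\tau\sqrt k},\ \frac{L^2}{4kt}\Big\}. \tag{18}$$

*The lower bounds.* Taking $k=\lceil L/\sqrt{8t}\rceil$ gives $n\le2+L\sqrt{2/t}$. Together with (15), this proves (14).

To prove $\Omega\ge1-e^{-\tau}$, first let $\tau\ge2/3$. For $\tau\ge1$, Eq. (17) gives $m\le3e^{-\tau}$. For $2/3\le\tau\le1$, Eq. (18) with $k=1$ gives $m\le1/\tau\le3e^{-\tau}$. The first inequality of (15) settles both cases.

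For $\tau\le2/3$, put $Y=1/\tau+1/2\ge2$. Since $1-e^{-\tau}\le1/Y$, it suffices by (15) to show that $n+1\le3Y^{2/3}$.

- If $Y\le8$, take $k=1$. Then $n+1\le Y+5/2\le3Y^{2/3}$. The last inequality holds at $Y=2$ and $Y=8$, and between them by concavity.
- If $Y\ge8$, take an integer $k$ between $Y^{2/3}/4$ and $Y^{2/3}/2$. By convexity in $k$, we have $2k+Y/\sqrt k\le\frac52Y^{2/3}$. Also, $1\le\frac12Y^{2/3}$.

*The upper bounds.* The bound $w\le w_s$ follows from (5). For the other bound we use a tilt argument in the spirit of [21, 22]. By Girsanov's formula and the shear invariance of the noise, for $0\le a<b\le t$ the field
$$h(x)+\ln\big\langle e^{\theta(X_b-X_a)}\big\rangle_x-\tfrac12\theta^2(b-a)\quad\text{has the same law as }h. \tag{19}$$

Let $A(x)$ be the displacement of the lineage from $x$. It has slope $-1$ on each cell, so $\int_0^L|A-c|\ge\frac14\sum_i\ell_i^2$ for any constant $c$, even a random one. A union bound over the three pairs in (5) gives
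$$w^2\le\frac1{4L}E\sum_i\ell_i^2\le\frac1LE\int_0^L|A(x)-c|\,dx.$$

Put $F_\theta(x)=h(x)+\ln\langle e^{\theta(X_t-x)}\rangle_x$. It is convex in $\theta$, and (19) gives $EF_\theta=Eh+\theta^2t/2$. Let $H=(F_\theta-F_{-\theta})/(2\theta)$, and take $c$ to be its spatial mean. With primes denoting derivatives in $\theta$, we split $A-c$ into three terms.

- At fixed noise, $A$ has mean $F_0'$ and variance $F_0''$. Fatou's lemma gives $EF_0''\le t$, so $E|A-F_0'|\le\sqrt t$.
- Convexity gives $|F_0'-H|\le(F_\theta+F_{-\theta}-2F_0)/(2\theta)$, whose mean is $\theta t/2$.
- Both $F_\theta$ and $F_{-\theta}$ have roughness $w$, by (19). So the spatial mean of $E|H-c|$ is at most $w/\theta$.

Optimizing over $\theta>0$ yields $w^2\le\sqrt t+\sqrt{2tw}$. Equivalently,
$$1\le\big(t^{1/4}/w\big)^2+\big((2t)^{1/3}/w\big)^{3/2}.$$
This is impossible if $w>t^{1/4}+(2t)^{1/3}$, which completes the proof of (13).

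## 4. Dependence on the substrate dimension

The power $1/\beta$ makes $\Omega$ linear at early times in every dimension. To test whether $\psi$ depends on $d$, we need the next term. Translation invariance gives $w^2=\operatorname{Var}h-\operatorname{Var}\bar h$. The expected scaling of $\operatorname{Var}\bar h$ [23, 24] then suggests a relative correction of order $s^{d/z}$, where $s=t/L^z$. To use this, we must also control how $\operatorname{Var}h$ depends on $L$.

*A locality estimate.* Consider two flat KPZ systems in any dimension, each on a torus or on the whole space. In $d\ge2$, the noise is smoothed by a fixed compactly supported kernel. Suppose that the two noises agree within distance $y$ of $x$, and that $1+\|h-Eh\|_p\le S$ in both systems for some $p\ge2$. Then
$$P\big(|h_1(x,t)-h_2(x,t)|>\ln2\big)\le C\,(tS/y^2)^p, \tag{20}$$
where $C$ depends only on $p$ and $d$.

To prove this, apply (19) to one coordinate, with $\theta=\eta/(b-a)$. Markov's inequality gives
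$$\langle\mathbf 1\{X_b-X_a>\eta\}\rangle_x\le\exp\Big[-\frac{\eta^2}{2(b-a)}+\tilde h-h\Big],$$
where $\tilde h$ has the law of $h$. Split according to whether $\tilde h-h$ exceeds $\eta^2/[4(b-a)]$. The averaged probability is then at most $C[(b-a)S/\eta^2]^p$.

Use this bound for both signs and all coordinates on the $2^j$ dyadic intervals of length $2^{-j}t$. Take $\eta=cy2^{-j/8}$ with $c$ small. Since $\sum_j2^{j(1-3p/4)}<\infty$, the polymer leaves the ball of radius $y$ with averaged probability at most $C(tS/y^2)^p$.

The partition functions restricted to this ball coincide in the two systems. If both exit probabilities at fixed noise are at most $\frac12$, the heights differ by at most $\ln2$. Markov's inequality now proves (20).

*One dimension.* Let $g_1$ be the covariance of the Airy$_1$ process $\mathcal A_1$. It is continuous and nonnegative [10], and it decays superexponentially [25]. Hence $I=\int_{\mathbb R}g_1$ is finite and positive. **As $L\to\infty$ at fixed $s=t/L^{3/2}$, every limit point of $\Omega$ satisfies**
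$$\Omega=\kappa s-\frac{3\kappa I}{g_1(0)}\,s^{5/3}+O(s^{13/6})\quad(s\to0),\qquad\kappa=[12g_1(0)]^{3/2}. \tag{21}$$

The proof uses three published results.

- On the line, with flat initial data, $t^{-1/3}[h(2t^{2/3}u,t)+t/24]$ converges to $\mathcal A_1(u)$ in finite-dimensional distributions [26, 27].
- All moments of this variable are bounded for $t\ge1$ [28].
- On a ring with $L\ge1$, the stationary solution satisfies $\operatorname{Var}h^{\rm st}\le C(L+tL^{-1/2})$ [8].

Let $1\le t\le L^{3/2}$. By (4), $|h-h^{\rm st}|\le\max|B|$ on the ring. On both the ring and the line, we may therefore take $p=2$ and $S=C\sqrt L$. In both systems, height differences have $L^{24}$ norm at most $C\sqrt L$.

Couple the two noises on $(-L/4,3L/4)$, and apply (20) with $y=L/4$ at the points $0$ and $r\in[0,L/2]$. The exceptional event has probability at most $Cs^2$. By Hölder's inequality, the two values of $E(h(r)-h(0))^2$ differ by at most $C\sqrt L+CLs^{11/6}$.

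On the ring, $w^2=L^{-1}\int_0^{L/2}E(h(r)-h(0))^2dr$. Every limit point of $w^2/L$ is therefore
$$2s^{2/3}\int_0^{1/2}\Big[g_1(0)-g_1\Big(\frac u{2s^{2/3}}\Big)\Big]du+O(s^{11/6})=g_1(0)s^{2/3}-2Is^{4/3}+O(s^{11/6}).$$
Multiplying by $12$ and raising to the power $3/2$ gives (21). The term $s^{5/3}$ excludes $1-e^{-\tau}$ as the limiting curve, whatever the choice of $t_\times$.

*Higher dimensions.* For $d\ge2$, we assume the following scaling hypothesis.

**(H)** There are exponents $0<\alpha<2$, $z=2-\alpha$ and $\beta=\alpha/z$ such that $L^{-\alpha}w(L,sL^z)\to f(s)$ for $0<s\le1$, and $f(s)/s^\beta\to c\in(0,\infty)$ as $s\to0$. Moreover, $\|h-Eh\|_3\le Ct^\beta$ for $1\le t\le L^z$.

This is the FV relation with the Galilean exponent identity, together with normal scaling of one further moment. **Under (H),**
$$f(s)^{1/\beta}=c^{1/\beta}s+O(s^2). \tag{22}$$

To prove it, put $\ell=t^{1/z}$. Since $1+\beta=2/z$, the bound (20) with $p=3$ becomes $C(\ell/y)^6$.

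Take two points at distance $|x|\ge\ell$, with $t$ large, and set $y=|x|/3$. For each point, keep the noise in its ball of radius $y$ and resample the rest of the underlying white noise independently. This produces two independent heights with the original marginal laws. Equation (20) and Hölder's inequality give
$$|\operatorname{Cov}(h(0),h(x))|\le Ct^\beta+Ct^{2\beta}\min\{1,\ell^2/|x|^2\}.$$
For $|x|<\ell$, the same bound follows directly from (H).

Next, write the variance as half the mean square difference of two independent copies. Couple tori of sizes $L$ and $2L$ on a ball of radius $L/3$. The same argument shows that their height variances differ by at most $Ct^\beta+Ct^{2\beta}(\ell/L)^2$.

Since $\operatorname{Var}\bar h$ is the spatial mean of the covariance and $d\ge2$, we obtain
$$|w^2(L,t)-w^2(2L,t)|\le Ct^\beta+Ct^{2\beta}(\ell/L)^2\ln(2L/\ell).$$
Here $(\ell/L)^2=s^{2/z}$ and $2/z>1$. Divide by $t^{2\beta}$ and let $L\to\infty$. The function $U(s)=f(s)^2/s^{2\beta}$ then satisfies $|U(s)-U(2^{-z}s)|\le Cs$. Summing over scales gives $U(s)=c^2+O(s)$, which proves (22).

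No rescaling of the axes turns (21) into (22). Under (H), the KPZ function $\psi$ in every dimension $d\ge2$ therefore differs from the one in $d=1$.

## 5. Linear Villain–Lai–Das Sarma (VLDS) equation

For the linear VLDS equation, $\partial_th=-\frac12\nabla^4h+\xi$, no hypothesis is needed. For $d=1,2,3$, its standard Fourier solution [23] has $z=4$, $\beta=(4-d)/8$ and
$$w^2=\frac1{L^d}\sum_{k\ne0}\int_0^te^{-|k|^4u}\,du,\qquad k\in\frac{2\pi}L\mathbb Z^d. \tag{23}$$

Add and subtract the mode $k=0$, and apply Poisson summation. The Fourier transform of $e^{-|k|^4}$ decays faster than any power. Up to terms smaller than any power of $s=t/L^4$, we get
$$\frac{w^2}{L^{4-d}}=a_ds^{1-d/4}-s,\qquad a_d=\frac4{4-d}\int\frac{d^dk}{(2\pi)^d}\,e^{-|k|^4}.$$
Consequently, to the same accuracy,
$$\Omega\propto s\,\big(1-s^{d/4}/a_d\big)^{4/(4-d)}. \tag{24}$$

The first corrections are of order $s^{5/4}$, $s^{3/2}$ and $s^{7/4}$ in $d=1,2,3$, so the three curves are distinct. This equation satisfies exactly the homogeneity assumed in [2]. Homogeneity alone therefore does not imply independence of $d$.

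## 6. Conclusions

For the one-dimensional KPZ equation, the FV ratio $(w/w_s)^2$ is exactly a three-polymer meeting probability, and the velocity deficit counts the ancestors in excess of two. These relations yield bounds with the FV exponents at all sizes and times. They also make the empirical formula of [2] a rigorous lower bound with an explicit crossover time.

The collapse across dimensions reported in [2] captures the two asymptotes of $\Omega$, but the curves separate at the first correction. We proved this unconditionally for the linear VLDS equation, and under (H) for KPZ. We have not proved (H), or uniqueness of the limit in (21). Lattice models and the nonlinear VLDS equation are outside our proofs.
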